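# Envelope Equations for Curved Rolls: Caustics, Foci and Localized Disturbances in the Two-Dimensional Swift–Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelope description of the planar Swift–Hohenberg equation is extended from straight rolls to rolls of arbitrary shape, and is proved to approximate true solutions. The amplitude obeys a curved Newell–Whitehead–Segel equation along the normals of the rolls, and it is completely absorbed at their caustic. At a focus the error of this equation is exactly of order $|\log\epsilon|^{-1/3}$. A renormalized equation with an explicit point interaction reduces the error to a power of $\epsilon$. It describes every localized initial disturbance, of any size and without symmetry, until after the linear growth has ended.

## 1. Introduction

Kunihiro [1] interpreted the renormalization group (RG) method of Chen, Goldenfeld and Oono [2] as the construction of an envelope of local solutions. His most elaborate example is

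$$\partial_tu=-(1+\Delta)^2u+\epsilon u-u^3,\qquad x\in\mathbb R^2 .\tag{1.1}$$

Starting from straight rolls, he obtained the Newell–Whitehead–Segel (NWS) equation [3] and argued that the envelope leaves a small residual in (1.1).

Estimates for the error itself are known for the Ginzburg–Landau equation [4], together with attractivity [5], and for the NWS equation [6]. Recent work treats quasilinear systems and anisotropic stochastic models [7]. These theorems concern modes concentrated near finitely many wave vectors. In (1.1) a whole circle of wave vectors is critical, and a localized disturbance excites all of it.

Curved rolls have been described formally by phase equations [8] and by rotationally covariant amplitude equations [9]. The radial amplitude equation, with its logarithmic matching at the centre, goes back to formal studies of axisymmetric convection [10]. Stationary radial patterns are constructed in [11], and formal amplitude equations for localized planar patterns are given in [12]. To our knowledge there is no approximation theorem for the time-dependent problem that allows caustics, or that covers general localized data.

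We prove such theorems here.

- Section 2 derives and justifies an $\epsilon$-independent envelope equation for rolls parallel to an arbitrary curve. The equation of [1] is the case of zero curvature.
- Section 3 finds the renormalized equation at a focus, proves an algebraic error bound, and determines the exact error without renormalization.
- Section 4 shows that every Schwartz initial datum leads to a solution of the renormalized equation.

Absorption at caustics was discovered by Joly, Métivier and Rauch [13] for dissipative hyperbolic equations. Section 2 owes to their work the idea of combining monotonicity with $L^2$ profiles. Two technical points are deferred to Appendices A and B.

We put $h=\sqrt\epsilon$, $X=hx$, $T=h^2t$ and $u=hv$. This scaling preserves the $L^2$ norm $\|\cdot\|$, and (1.1) becomes

$$\partial_Tv=-\partial E(v)+v,\qquad E(v)=\tfrac12\|Pv\|^2+\tfrac14\|v\|_4^4,\qquad P=h^{-1}(1+h^2\Delta_X).\tag{1.2}$$

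We shall use the following standard facts [14]. Let $\mathcal E$ be a densely defined, lower semicontinuous sum of a convex quadratic and a convex quartic functional on a real Hilbert space. Then $z_T=-\partial\mathcal E(z)+z$ has a unique global solution for each initial value, and

$$\|z(T)-\tilde z(T)\|\le e^T\|z(0)-\tilde z(0)\|,\qquad \int_0^T\mathcal E(z)\le e^{2T}\|z(0)\|^2,\tag{1.3}$$

$$\mathcal E(z(T))+\int_0^T\|\partial\mathcal E(z)\|^2\le \mathcal E(z(0))+e^{2T}\|z(0)\|^2 .\tag{1.4}$$

Below, $h$ is small, and $C$ and $\kappa$ denote positive constants independent of $h$. Fourier transforms are unitary.

## 2. Curved rolls and their caustics

Let $\Gamma(y)$ be a smooth unit-speed curve, with $y$ in an open set $I\subset\mathbb R$. Let $n$ be its unit normal, so that $n'=k\Gamma'$. The map

$$\Phi(s,y)=\Gamma(y)+s\,n(y)\quad\text{has Jacobian}\quad J=1+k(y)s .$$

The image of $\{J=0\}$ is the caustic, that is, the envelope of the normal lines. We assume only that each line is counted once: for almost every $y$, no other parameter value gives the same normal line. A circle, for instance, is represented by a half circle. At almost every point $X$, the normals through $X$ are then pairwise nonparallel.

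The amplitude depends on $(s,y)\in M=\{J\ne0\}$ and on the NWS variable $Y=y/\sqrt h$, in which it is $2\pi$-periodic. We write $[\,\cdot\,]$ for the average over $Y$. Let $H$ be the $L^2$ space with inner product $(b,c)=2\,\mathrm{Re}\int[b\bar c]\,ds\,dy$. Let $\mathcal D$ consist of the trigonometric polynomials in $Y$ with coefficients in $C_c^\infty(M)$. For $c\in\mathcal D$ define

$$W_hc(X)=\sum_{\Phi(s,y)=X}|J|^{-1/2}c(s,y,y/\sqrt h)\,e^{is/h}+\text{c.c.},$$

$$D=2i\partial_s+J^{-2}\partial_Y^2,\qquad N(c)=3\Big(\frac{|c|^2}{|J|}+2{\sum}'\,\frac{[|c|^2]}{|J|}\Big)c .$$

The primed sum runs over the other preimages of the point $\Phi(s,y)$. Both $D$ and $N$ map $\mathcal D$ into itself. Put $\|f\|_-=\|(1+P^2)^{-1/2}f\|$.

**Lemma 1.** *For $c,c'\in\mathcal D$, as $h\to0$,*

$$(W_hc,W_hc')\to(c,c'),\qquad \|PW_hc-W_hDc\|\to0,\qquad \|(W_hc)^3-W_hN(c)\|_-\to0 .$$

*Proof.* Locally $W_hc$ is a finite sum $\sum_j a_je^{is_j/h}+\text{c.c.}$, where $(s_j,y_j)$ are local inverses of $\Phi$. We have $\nabla s_j=n_j$, $\Delta s_j=\partial_sJ_j/J_j$ and $\nabla y_j=\Gamma_j'/J_j$. Direct differentiation gives the second limit. In the first, every oscillating term has a phase whose gradient is nonzero almost everywhere, so its integral tends to zero.

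For the third limit, let $\psi=\varphi/h+\chi/\sqrt h$ and $f\in C_c^\infty$. Then

$$P(fe^{i\psi})=\big(h^{-1}(1-|\nabla\varphi|^2)-2h^{-1/2}\nabla\varphi\cdot\nabla\chi\big)fe^{i\psi}+O(1).$$

It follows that $\|fe^{i\psi}\|_-\to0$ in two cases:

(a) $|\nabla\varphi|\ne1$ almost everywhere;

(b) $|\nabla\varphi|\equiv1$, and $\nabla\varphi\cdot\nabla\chi\neq0$ almost everywhere.

Indeed, approximate $f$ in $L^2$ by functions supported where the leading coefficient is nonzero, and divide by that coefficient.

For unit complex numbers,

$$|z_1+z_2+z_3|^2-1=\frac{(z_1+z_2)(z_2+z_3)(z_3+z_1)}{z_1z_2z_3}.$$

Hence every term of $(W_hc)^3$ falls under (a), except

$$3\Big(|a_j|^2+2\sum_{l\ne j}|a_l|^2\Big)a_je^{is_j/h}$$

and their conjugates. The nonzero $Y$-harmonics of $|a_l|^2$ give terms of type (b), since $n_j\cdot\nabla y_l\ne0$ almost everywhere. What remains is $W_hN(c)$. ∎

Formally, then, the local solution near $T=T_0$ is $W_h\{c+(T-T_0)(c-D^2c-N(c))\}$ plus nonsecular terms. Requiring its $T_0$-derivative to vanish at $T_0=T$ gives the envelope equation

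$$\partial_Tb=-\big(2i\partial_s+J^{-2}\partial_Y^2\big)^2b+b-3\Big(\frac{|b|^2}{|J|}+2{\sum}'\,\frac{[|b|^2]}{|J|}\Big)b .\tag{2.1}$$

For $k=0$ this is Eq. (5.19) of [1] in scaled variables.

We next give (2.1) a meaning at the caustic. Partition $M$ into countably many measurable sets on which $\Phi$ is injective. Let $a_j(X,Y)$ be the value of $|J|^{-1/2}b$ at the preimage of $X$ in the $j$-th set, and zero if there is none. With independent uniform angles $\theta_j,Y_j$, put

$$\mathcal Rb=\sum_j2\,\mathrm{Re}\big(e^{i\theta_j}a_j(X,Y_j)\big).$$

The map $\mathcal R$ is a linear isometry of $H$ into $L^2(dX\times\text{probability})$, and

$$Q(b):=\|\mathcal Rb\|_4^4=\int\Big(6\sum_j[|a_j|^4]+12\sum_{j\ne l}[|a_j|^2][|a_l|^2]\Big)dX .\tag{2.2}$$

Thus $Q$ is convex and lower semicontinuous, and it increases with $|b|$. For $c\in\mathcal D$ we have $(N(c),\phi)=\int(\mathcal Rc)^3\mathcal R\phi$.

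Let $V$ be the space with norm $\|b\|+\|Db\|+Q(b)^{1/4}$, where $Db$ is taken in the sense of distributions over $M$. We interpret (2.1) as the flow of $\frac12\|Db\|^2+\frac14Q(b)$:

$$(b_T-b,\phi)+(Db,D\phi)+\int(\mathcal Rb)^3\mathcal R\phi=0\qquad(\phi\in V).\tag{2.3}$$

No boundary condition has been imposed, but one follows.

**Lemma 2.** *If $b\in V$, then $[|b|^2]$ vanishes at $J=0$ on almost every normal that meets the caustic. Moreover, $\mathcal D$ is dense in $V$.*

*Proof.* Fix $y$ with $k(y)\ne0$, and put $s_0=-1/k$ and $f=[|b|^2]^{1/2}$. Since $J^{-2}\partial_Y^2$ is symmetric in $Y$, we have $|f_s|\le\frac12[|Db|^2]^{1/2}$ on each side of $s_0$. So $f$ has one-sided limits at $s_0$. They vanish, because (2.2) gives $\int f^4|J|^{-1}ds<\infty$ for almost every $y$. Hardy's inequality now yields

$$\int_{k\neq0}\frac{[|b|^2]}{(s-s_0)^2}\,ds\,dy\le\|Db\|^2 .$$

Cutoffs in $y$ and at large $|s|$ converge in $V$. So does multiplication by $\chi(J/\delta)$ as $\delta\to0$, where $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Indeed, its commutator with $D$ is supported in $|J|\le2\delta$ and bounded by $C/|s-s_0|$, so dominated convergence applies.

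We may therefore assume that $b$ has compact support in $M$. There $Q^{1/4}$ is equivalent to the $L^4$ norm. Fejér summation in $Y$, followed by mollification in $(s,y)$, completes the proof. ∎

We say that a family $v_h\in L^2(\mathbb R^2)$ has the *profile* $b\in H$ if

$$\|v_h-W_hc\|\to\|b-c\|\qquad\text{for every }c\in\mathcal D .$$

Since $\mathcal D$ is dense, this is approximation in the $L^2$ norm of the whole plane, caustic included. For example, $W_hb$ has the profile $b$ when $b\in\mathcal D$.

**Theorem 1.** *Let $v_h$ solve (1.2), and suppose that $v_h(0)$ has the profile $b_0\in H$. Let $b$ solve (2.1) with $b(0)=b_0$. Then $v_h(T)$ has the profile $b(T)$, uniformly on every bounded interval $[0,T_0]$.*

*Proof.* By (1.3) and density we may take $b_0\in\mathcal D$. Then (1.4) gives $b\in H^1(0,T_0;H)\cap L^\infty(0,T_0;V)$. It suffices to prove the claim along a subsequence of any sequence $h\to0$.

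Call $c(T)$ a test path if it is a finite combination of elements of $\mathcal D$ with bounded coefficients. The limits in Lemma 1 are uniform along such a path, by polarization.

By (1.3), $v_h$ and $Pv_h$ are bounded in $L^2$ of space-time, and $v_h$ is bounded in $L^4$. A diagonal argument gives $\beta\in L^2(0,T_0;H)$ such that, for every test path,

$$\int(W_hc,v_h)\,dT\to\int(c,\beta)\,dT .$$

Lemma 1 implies that $D\beta\in L^2(0,T_0;H)$. It also gives $\|W_hc\|_4^4\to Q(c)$, and hence

$$\Big|\int(N(c),\beta)\,dT\Big|=\lim\Big|\int((W_hc)^3,v_h)\,dT\Big|\le C\Big(\int Q(c)\,dT\Big)^{3/4}.$$

This bound extends, by approximation in $L^6$, to bounded $c$ of compact support. Take $c=\beta\mathbf 1_G$, where $G$ runs through an increasing exhaustion by relatively compact sets on which $\beta$ is bounded. Then $(N(c),\beta)=Q(c)$, and monotone convergence gives $\int Q(\beta)\,dT<\infty$.

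Now let $c$ be a smooth test path. Put

$$\varrho(c)=c_T+D^2c-c+N(c),\qquad r=v_h-W_hc .$$

By Lemma 1, the residual of $W_hc$ in (1.2) is $W_h\varrho(c)+o(1)$ in the norm $\|\cdot\|_-$. The integral $\int(\|r\|^2+\|Pr\|^2)\,dT$ is bounded, and $\partial E$ is monotone. Therefore

$$e^{-2T}\|r(T)\|^2\le\|b_0-c(0)\|^2-2\int_0^Te^{-2\tau}(\varrho(c),\beta-c)\,d\tau+o(1).\tag{2.4}$$

The $o(1)$ is uniform in $T$, because the integrals $\int_0^Te^{-2\tau}(W_h\varrho(c),r)\,d\tau$ are equi-Lipschitz in $T$.

By Lemma 2 and mollification in time, we can let $c\to b$ in $H^1(0,T_0;H)\cap L^4(0,T_0;V)$. Subtracting (2.3) with $\phi=\beta-c$ gives

$$(\varrho(c),\phi)=((c-b)_T-(c-b),\phi)+(D(c-b),D\phi)+\int\big((\mathcal Rc)^3-(\mathcal Rb)^3\big)\mathcal R\phi .$$

This tends to zero in $L^1(0,T_0)$ by Hölder's inequality. Hence $\limsup_h\sup_T\|v_h-W_hc\|\to0$ as $c\to b$. The first limit of Lemma 1 finishes the proof. ∎

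One consequence deserves a comment: *the caustic is opaque*. Suppose that $b_0$ vanishes on $\{J<0\}$. Test (2.3) with $\phi=b\,\mathbf 1_{J<0}$. The last term is nonnegative by (2.2), so $b$ vanishes on $\{J<0\}$ for all time. This holds however small the fixed amplitude $b_0$ may be.

## 3. A focus: the renormalized envelope equation

We now let all normals pass through the origin. Write $e_\theta=(\cos\theta,\sin\theta)$. Let $H_0$ be the real Hilbert space of functions $b\in L^2(\mathbb R\times S^1)$ with $b(-s,\theta+\pi)=\overline{b(s,\theta)}$. We superpose rolls of all directions by the formula

$$\widehat{Ub}(\rho e_\theta)=\rho^{-1/2}\,\hat b(\rho-1/h,\theta),\qquad\rho>0,$$

where $\hat b(\sigma,\theta)$ is the transform in $s$.

The adjoint $U^*$ is an isometry from real $L^2(\mathbb R^2)$ into $H_0$, and $UU^*=1$. It is a filtered and demodulated Radon transform. Under it, $P$ becomes multiplication by $-\sigma(2+h\sigma)$.

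Away from the origin, $Ub\approx r^{-1/2}b(r,\theta)e^{i(r/h-\pi/4)}+\text{c.c.}$ For concentric rolls and amplitudes independent of $Y$, Eq. (2.1) reads

$$b_T=4b_{ss}+b-3|b|^2b/|s|,\qquad b|_{s=0}=0,\tag{3.1}$$

with $s$ measured from the centre.

The quartic energy of (3.1) diverges logarithmically unless $g:=b|_{s=0}$ vanishes. We cut it off at $\ell=h^\omega$, for any fixed $\omega\in(0,1)$, and add a point interaction:

$$Q_h(b)=3\iint_{|s|>\ell}\frac{|b|^4}{|s|}\,ds\,d\theta+3\iint K(\theta-\theta')\,|g(\theta)|^2|g(\theta')|^2\,d\theta\, d\theta',$$

$$K(\theta)=(\sin^2\theta+\eta^2)^{-1/2},\qquad \ell\,\eta^2=4e^{-\gamma}h .\tag{3.2}$$

Here $\gamma$ is Euler's constant. The constancy of $\ell\eta^2$ is the RG equation of the problem: it removes the dependence on the arbitrary radius $\ell$.

Let $\Pi$ be the projection onto $|\sigma|\le\Lambda$ and angular modes $|m|\le\Lambda$, where $1\le\Lambda\le1/(2h)$. Appendix A proves that

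$$\big|\,\|Ub\|_4^4-Q_h(b)\big|\le C\Lambda^Ch^\kappa\|b\|^4\qquad\text{if }b=\Pi b .\tag{3.3}$$

The kernel $K$ is a power series in $\cos^2\theta$ with positive coefficients. It is therefore both positive and positive definite, and differentiating twice shows that $Q_h$ is convex. The functional $F(b)=2\|b_s\|^2+\frac14Q_h(b)$ thus generates a flow on $H_0$:

$$b_T=4b_{ss}+b-3\,\mathbf 1_{|s|>\ell}\frac{|b|^2b}{|s|}-3\,\delta(s)\,(K*|g|^2)\,g .\tag{3.4}$$

Different directions interact only at the focus.

Write $\|f\|_*^2=\|f\|^2+\|\partial_\theta f\|^2$, where $\theta$ is the polar angle.

**Theorem 2.** *There are $\kappa,C>0$, depending only on $\omega$, with the following property. Let $v$ solve (1.2) with $\|v(0)\|_*+\|Pv(0)\|\le A$. Let $b$ solve (3.4) with $b(0)=U^*v(0)$. Then, as long as $Ae^T\le h^{-\kappa}$,*

$$\|v(T)-Ub(T)\|\le\|U^*v(T)-b(T)\|\le C(1+T)\,h^\kappa Ae^T .$$

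*Proof.* Fix a small $\nu>0$ and suppose that $B:=Ae^T\le h^{-\nu}$. We write $\preceq$ for an inequality that holds up to a factor $C_\nu h^{-C\nu}$, with $C$ an absolute constant. We have

$$\|f\|_4\preceq\|f\|^{1/4}(\|f\|_*+\|Pf\|)^{3/4},\qquad Q_h(c)^{1/4}\preceq\|c\|^{1/4}\|c\|_{H^1}^{3/4}.\tag{3.5}$$

The first bound is (B.1), rescaled. The second follows from $\int K\lesssim|\log h|$, the embedding $H^{3/4}\subset L^4$, and the trace bound $\sup_s\|c(s,\cdot)\|_{L^4(S^1)}\lesssim\|c\|_{H^{3/4}}$. Also $\|U^*f\|_{H^1}\lesssim\|f\|_*+\|Pf\|$, because $2+h\sigma\ge1$ for $\sigma>-1/h$.

Both flows commute with rotations, so (1.3) gives $\|v\|_*,\|b\|_*\le B$. By (1.4) and (3.5),

$$E(v)+F(b)+\int_0^T\big(\|\partial E(v)\|^2+\|\partial F(b)\|^2\big)\preceq B^2 .\tag{3.6}$$

Hence $\|(1-\Pi)b\|+\|(1-\Pi)U^*v\|\preceq B/\Lambda$.

Choose $\Lambda$ to be a negative power of $h$, independent of $\nu$, such that the error factor in (3.3) and $h\Lambda^3$ are both $O(\Lambda^{-1/4})$. The projection $\Pi$ lowers the quadratic parts of both energies. By (3.5), it changes the quartic parts by $\preceq\Lambda^{-1/4}B^2$. Together with (3.3) this yields

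$$E(U\Pi b)-F(b)\preceq\Lambda^{-1/4}B^2,\qquad F(\Pi U^*v)-E(v)\preceq\Lambda^{-1/4}B^2 .$$

Put $z=U^*v-b$. By convexity,

$$\begin{aligned}\tfrac12\tfrac{d}{dT}\|z\|^2-\|z\|^2&=(\partial E(v),Ub-v)+(\partial F(b),U^*v-b)\\&\le E(U\Pi b)-E(v)+F(\Pi U^*v)-F(b)\\&\quad+\|\partial E(v)\|\,\|(1-\Pi)b\|+\|\partial F(b)\|\,\|(1-\Pi)U^*v\|\\&\preceq\Lambda^{-1/4}B^2+\Lambda^{-1}B\big(\|\partial E(v)\|+\|\partial F(b)\|\big).\end{aligned}$$

Multiply by $e^{-2T}$ and integrate, using (3.6) on unit time intervals. We obtain $\|z\|^2\preceq(1+T)\Lambda^{-1/4}B^2$. Taking $\nu$ small proves the theorem. ∎

The renormalization is necessary for an algebraic rate.

**Theorem 3.** *Let $b_0\in C_c^\infty(\mathbb R\setminus\{0\})$ be even, nonnegative and nonzero. Let $v(0)=Ub_0$, and let $b^\infty$ solve (3.1) with initial value $b_0$. Then*

$$\sup_{0\le T\le1}\|v(T)-Ub^\infty(T)\|\asymp|\log\epsilon|^{-1/3}.$$

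*Proof.* Let $b$ solve (3.4) with initial value $b_0$. We have $\|(1-U^*U)c\|\le h\|c_s\|$. By Theorem 2 and (1.3), it therefore suffices to estimate $z=b-b^\infty$.

The function $b$ is real, even and independent of $\theta$. Its nonlinearity is

$$-3b^3\big(\mathbf 1_{|s|>\ell}/|s|+\lambda\,\delta(s)\big),\qquad\lambda=\int K\asymp|\log h|,$$

so the comparison principle holds. Comparison with the linear Dirichlet problem gives $0\le b^\infty\le C|s|e^{-|s|}$. By Hopf's lemma, the bounded function $p(T)=b^\infty_s(0+,T)$ is positive for $T>0$. On the whole line,

$$z_T=4z_{ss}+z+(8p-3\lambda g^3)\delta(s)-\frac{3}{|s|}\big(\mathbf 1_{|s|>\ell}\,b^3-(b^\infty)^3\big).\tag{3.7}$$

It follows that $b^\infty$ is a subsolution of (3.4). For large $C$, the function $b^\infty+C\lambda^{-1/3}e^{6T}\operatorname{sech}s$ is a supersolution, since the defect on $|s|<\ell$ is only $O(\ell^2)$. Thus

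$$0\le z\lesssim\lambda^{-1/3}\operatorname{sech}s ,$$

which is the upper bound.

For the lower bound, (1.4) shows that $\|z_s\|$ is bounded. Hence $z\le g+C\min(|s|^{1/2},\lambda^{-1/3})$. The last term of (3.7) therefore has $s$-integral $O(\lambda g^3)+o(1)$. Integrating (3.7) over $s$ and $T$, we find

$$\lambda\int_0^1g^3\,dT\gtrsim\int_0^1p\,dT-o(1)\gtrsim1 .$$

Since $g\lesssim\lambda^{-1/3}$, this gives $\int_0^1g\,dT\gtrsim\lambda^{-1/3}$.

Finally, test (3.7) with $|s|e^{-|s|}$. This function vanishes at $0$, and its second derivative is $2\delta$ plus an $L^2$ function. We get $\int_0^1g\,dT\lesssim\sup_T\|z\|+\ell$, which proves the lower bound. ∎

## 4. Localized disturbances

So far the data were assumed to have the form of modulated rolls. We now drop this assumption.

**Theorem 4.** *Let $u_0$ be any real Schwartz function, independent of $\epsilon$, and let $u$ solve (1.1) with $u(0)=u_0$. There are $g_0\in L^2(S^1)$ and $\kappa,C>0$, all independent of $\epsilon$, with the following property. If $b$ solves (3.4) for $T\ge1$ with*

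$$b(s,\theta,1)=(h/8)^{1/2}e^{1-s^2/16}g_0(\theta),$$

*then*

$$\|v(T)-Ub(T)\|\le Ch^{1/2+2\kappa}e^T\qquad\text{for}\quad1\le T\le(\tfrac12+\kappa)|\log h| .$$

*In terms of the solution $u^0$ of (1.1) with $\epsilon=0$,*

$$g_0(\theta)=\hat u_0(e_\theta)-\int_0^\infty\widehat{(u^0)^3}(e_\theta,t)\,dt .\tag{4.1}$$

*Proof.* Put $L=1+\Delta$. We work in the original variables for $t\le1/\epsilon$. The case $\epsilon=0$ is allowed, and all constants are uniform in $\epsilon$. The solution remains a Schwartz function, which justifies the integrations by parts.

*Step 1: some algebraic decay.* We adapt Nash's method. Both $w=e^{-\epsilon t}u$ and $w=e^{-\epsilon t}\partial_\theta u$ satisfy an equation $w_t=-L^2w-\mathcal Vw$ with $\mathcal V\ge0$. Hence $m=\|w\|^2$ obeys $m'\le-2\|Lw\|^2$.

From $[L,x_j]=2\partial_j$ we get

$$\sum_j(Lw,L(x_j^2w))=\sum_j\|L(x_jw)\|^2-4m+8(Lw,w)\ge-8m-4\|Lw\|^2 .$$

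So $\mathcal M=\|xw\|^2+4m$ satisfies $\mathcal M'\le16m$.

In two dimensions $\|f\|^2=-(Lf,x\cdot\nabla f)$. Apply this to a smooth frequency cutoff $f$ of $w$ that retains $|\xi|\le2$. The remainder has squared norm $\lesssim\|w\|\,\|Lw\|$. We obtain $m\lesssim\|Lw\|\mathcal M^{1/2}$.

Put $Z=\mathcal M(0)+16\int_0^tm$, so that $Z\ge\mathcal M$. Then $m'\le-16q\,m^2/Z$ for an absolute constant $q>0$. In other words, $mZ^q$ is nonincreasing. Since $Z'=16m$, it follows that $Z\lesssim(1+t)^{1/(1+q)}$. Since $m$ decreases, $tm\le Z$. Hence, for some $\alpha>0$,

$$n(t):=\|u(t)\|_*\lesssim(1+t)^{-\alpha}.$$

*Step 2: the linear rate.* Put $d=\|Lu\|_*$. The inequality for $m'$ gives $\int_t^{1/\epsilon}d^2\lesssim n(t)^2$. Fix $0<\nu<\min(\alpha,\frac14)$. By (B.2) and (B.3),

$$\zeta(t):=\|\langle x\rangle^{1/2+\nu}u^3\|_*\lesssim n^{3/2+\nu}d^{3/2-\nu}.$$

Hölder's inequality then gives

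$$\int_{t/2}^t\zeta\lesssim t^{1/4+\nu/2}n(t/2)^3,\qquad\int_{t/2}^t(t-\tau)^{-1/4}\zeta(\tau)\,d\tau\lesssim t^{\nu/2}n(t/2)^3 .\tag{4.2}$$

By Duhamel's formula and (B.4), for $t\ge1$,

$$n(t)\lesssim t^{-1/4}\Big(1+\sum_{1\le2^j\le t}2^{j(1/4+\nu/2-3\alpha)}\Big).$$

So $\alpha$ may be replaced by $\min(2\alpha,\frac14)$. After finitely many repetitions,

$$n(t)\lesssim(1+t)^{-1/4},\qquad\int_t^{1/\epsilon}\zeta\lesssim(1+t)^{-1/4}.\tag{4.3}$$

By the trace bound in Appendix B, the integral (4.1) converges in $L^2(S^1)$.

*Step 3: the profile at $T=1$.* Put $t_1=1/h$ and $t_*=1/h^2$. By (4.2), (4.3) and (B.4), the nonlinearity on $[t_1,t_*]$ contributes $O(h^{3/4})$ to $u(t_*)$ in $L^2$. By monotonicity, $\|u(t_1)-u^0(t_1)\|\lesssim\epsilon t_1=h$. Hence

$$u(t_*)=e^{1-h}\Big(e^{-t_*L^2}u_0-\int_0^{t_1}e^{-(t_*-\tau)L^2}u^0(\tau)^3\,d\tau\Big)+O(h^{3/4}).$$

Let $\|\langle x\rangle^{1/2+\nu}f\|\le1$ and $\tau\le t_1$. After rescaling and applying $U^*$, the function $e^{-(t_*-\tau)L^2}f$ has the $s$-transform

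$$h^{1/2}(1+h\sigma)^{1/2}e^{-(1-h^2\tau)\sigma^2(2+h\sigma)^2}\hat f((1+h\sigma)e_\theta).$$

By the Hölder continuity stated in Appendix B, this equals $h^{1/2}e^{-4\sigma^2}\hat f(e_\theta)+O(h^{1/2+\nu})$ in $L^2$. Using (4.3) for the tail of (4.1), we conclude that

$$\|U^*v(1)-b(1)\|\lesssim h^{1/2+\nu}.$$

Finally, (4.3) gives $\|v(T)\|_*\lesssim h^{1/2}$ on $[\frac12,1]$. By (1.3), $E(v)\lesssim h$ at some time in that interval, and (1.4) then gives $\|Pv(1)\|\lesssim h^{1/2}$. Apply Theorem 2 from $T=1$ with $A=Ch^{1/2}$, use (1.3) to change the initial value to $b(1)$, and decrease $\kappa$. ∎

We add two comments.

(1) If $u_0=a\phi$ with $a$ small, the same estimates give $g_0=a\hat\phi|_{S^1}+O(a^3)$. In particular $g_0\ne0$ when $\hat\phi$ does not vanish identically on the critical circle.

(2) If $g_0\neq0$, the solution of the linearized envelope equation has norm of order $h^{1/2}e^TT^{-1/4}$. At the end of the time interval in Theorem 4 this is larger than a negative power of $h$, whereas the error is at most $Ch^\kappa$ throughout. The theorem therefore reaches well past the time at which the linear growth brings the amplitude to order one.

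## 5. Summary and concluding remarks

The envelope equation of [1] for straight rolls is a special case of (2.1), which approximates true solutions for rolls of any shape. The normals of the rolls have an envelope of their own, the caustic, and there the amplitude is forced to vanish. At a focus this limit is approached only like $|\log\epsilon|^{-1/3}$. The RG relation (3.2) resums the logarithms, and the resulting equation (3.4) governs all Schwartz initial data with an algebraic error.

The proofs use the convexity of the cubic Swift–Hohenberg problem, so quadratic nonlinearities are not covered. We have not optimized the exponent $\kappa$, and Theorem 1 gives no rate at a general caustic. The analogue of (3.4) at folds and cusps remains open.

## Appendix A

We prove (3.3). Let $b=\Pi b$ and $\|b\|=1$, so that each derivative of $b$ is $O(\Lambda^C)$ in $L^2\cap L^\infty$. A term is called negligible if it is $O(\Lambda^Ch^\kappa)$. Put $r=|X|$, $r_1=h^{3/4}$ and $R=r_1/h$. We split $\int(Ub)^4$ with the weights $1-e^{-r^2/r_1^2}$ and $e^{-r^2/r_1^2}$, starting from

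$$Ub(X)=\frac1{2\pi}\iint\rho^{1/2}\,\hat b(\rho-1/h,\theta)\,e^{i\rho X\cdot e_\theta}\,d\rho\,d\theta=O(\Lambda^Ch^{-1/2}).$$

*The outer part.* The disc $r\le h$ is negligible. For $r\ge h$, stationary phase in $\theta$ gives

$$Ub(re_\theta)=r^{-1/2}\big(b(r,\theta)e^{i(r/h-\pi/4)}+\text{c.c.}\big)+O(\Lambda^Chr^{-3/2}).$$

The remainder contributes $O(\Lambda^Ch/r_1)$. So do the oscillating terms of the fourth power, after one integration by parts in $r$. This leaves

$$6\iint_{r>0}(1-e^{-r^2/r_1^2})\,|b|^4\,r^{-1}\,dr\,d\theta .$$

We now use $|b-g|\lesssim\Lambda^Cr$ and the identity

$$\int_0^\infty\big(1-e^{-r^2/r_1^2}-\mathbf 1_{r>\ell}\big)\frac{dr}r=\log\frac{\ell}{r_1}+\frac\gamma2 .$$

Up to negligible terms, the outer part is

$$3\iint_{|s|>\ell}\frac{|b|^4}{|s|}+6\Big(\log\frac\ell{r_1}+\frac\gamma2\Big)\int|g|^4 .\tag{A.1}$$

*The inner part.* Here

$$Ub=(2\pi h)^{-1/2}\int g\,e^{iX\cdot e_\theta/h}\,d\theta+O\big(\Lambda^Ch^{-1/2}(r+h)\big).$$

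The remainder contributes $O(\Lambda^Cr_1^3/h^2)$, which is negligible. Carrying out the Gaussian integral, we are left with

$$\int_{(S^1)^4}\prod_{j=1}^4g(\theta_j)\,\delta_R(S)\,d^4\theta,\qquad S=\sum_je_{\theta_j},\qquad\delta_R(\xi)=\frac{R^2}{4\pi}e^{-R^2|\xi|^2/4}.$$

The length of a planar random walk of four unit steps has the density

$$p_4(x)=\frac3{2\pi^2}\,x\log\frac8x+O(x^2)\qquad(x\to0),$$

by [15, Section 4]. Hence $\int\delta_R(S)\,d^4\theta=12\pi(\log4R+\gamma/2)+O(R^{-1})$.

Write $\prod_jg(\theta_j)=|g(\theta_1)|^4+\Psi$. By rotation invariance, the first term contributes

$$6(\log4R+\gamma/2)\int|g|^4\tag{A.2}$$

up to a negligible error.

Let $\Sigma$ be the set on which $S=0$ and all four vectors are parallel. Since $g(\theta+\pi)=\overline{g(\theta)}$, the function $\Psi$ vanishes on $\Sigma$. A smooth cutoff to the $\alpha$-neighbourhood of $\Sigma$ therefore contributes $O(\Lambda^C\alpha\log R)$.

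Outside this neighbourhood, and for $|S|\le\frac12$, some Jacobian minor $|\sin(\theta_i-\theta_j)|$ of $S$ is $\gtrsim\alpha$. The image under $S$ of the remaining part of $\Psi\,d^4\theta$ thus has a density near $0$ with Lipschitz constant $O((\Lambda/\alpha)^C)$. Its integral against $\delta_R$ is the value of this density at $0$, up to $O((\Lambda/\alpha)^C/R)$.

The set $S=0$ consists of three branches, one for each way of pairing the vectors into opposite pairs. On the branch $\theta_3=\theta_1+\pi$, $\theta_4=\theta_2+\pi$, the Jacobian in $(\theta_3,\theta_4)$ is $|\sin(\theta_1-\theta_2)|$. The other two branches are alike. Taking $\alpha$ to be a small negative power of $R$, we find that $\Psi$ contributes

$$3\iint\frac{|g(\theta)|^2|g(\theta')|^2-|g(\theta)|^4}{|\sin(\theta-\theta')|}\,d\theta\,d\theta'\tag{A.3}$$

up to negligible terms. The integrand is $O(\Lambda^C)$, so removing the cutoff costs only $O(\Lambda^C\alpha)$.

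Replacing $1/|\sin|$ by $K$ in (A.3) costs $O(\Lambda^C\eta)$, and $\int K=4\log(4/\eta)+O(\eta)$. The sum of (A.1)–(A.3) is therefore

$$Q_h(b)+6\Big(\log\frac{4\ell}h+\gamma-\log\frac{16}{\eta^2}\Big)\int|g|^4$$

up to negligible terms. The bracket vanishes by (3.2). ∎

## Appendix B

Let $L=1+\Delta$ on $\mathbb R^2$, $0<\nu<\frac14$ and $0<\beta<\frac12$. We prove

$$\|f\|_4\lesssim\|Lf\|^{1/2-\nu}\|f\|^{1/4+\nu}\|f\|_*^{1/4},\tag{B.1}$$

$$|f(x)|^2\lesssim\langle x\rangle^{-1}\|f\|_*\|Lf\|_*,\tag{B.2}$$

$$\|\langle x\rangle^{-\beta}f\|\lesssim\|f\|^{1-\beta}\|Lf\|^\beta,\tag{B.3}$$

$$\|e^{-tL^2}f\|\lesssim(1+t)^{-1/4}\|\langle x\rangle^{1/2+\nu}f\|.\tag{B.4}$$

We use four classical facts. Write $\mathcal F\phi(x)=\int\phi(\theta)e^{ix\cdot e_\theta}d\theta$.

- *Restriction* [16]: $\|\mathcal F\phi\|_p\lesssim\|\phi\|_{L^4}$ for $p>4$.
- *Van der Corput*: $|\mathcal F\phi(x)|\lesssim\langle x\rangle^{-1/2}\|\phi\|_{H^1}$.
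- *Agmon–Hörmander* [17]: $\|\mathcal F\phi\|_{L^2(|x|<R)}\lesssim R^{1/2}\|\phi\|_{L^2}$.
- *Trace*: on $[\frac12,2]$, the map $\rho\mapsto\hat f(\rho\,\cdot)\in L^2(S^1)$ has $C^\nu$ norm $\lesssim\|\langle x\rangle^{1/2+\nu}f\|$.

The trace bound and Plancherel's theorem give (B.4).

For (B.1), let $f_\mu$ be the part of $f$ with $|1-|\xi|^2|\asymp\mu$, for dyadic $\mu\le\frac12$. Apply the restriction theorem on each circle, with $\|\phi\|_4\lesssim\|\phi\|_2^{3/4}\|\phi\|_{H^1}^{1/4}$. Integrate in $\rho$ and interpolate with $L^2$, taking $p$ close to $4$. This gives

$$\|f_\mu\|_4\lesssim\mu^{1/2-\nu}\|f_\mu\|^{3/4}\|f\|_*^{1/4}.$$

Now sum over $\mu$, using $\|f_\mu\|\lesssim\min(\|f\|,\|Lf\|/\mu)$. The part of $f$ away from the unit circle is handled by $H^{1/2}\subset L^4$.

For (B.2), van der Corput's bound gives

$$|f(x)|\lesssim\langle x\rangle^{-1/2}\int_0^\infty(1+\rho^{-1/2})\,\|\hat f(\rho\,\cdot)\|_{H^1}\,\rho\,d\rho .$$

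By Cauchy–Schwarz with the weight $\mu^2+(1-\rho^2)^2$, the integral is $\lesssim\mu^{1/2}\|f\|_*+\mu^{-1/2}\|Lf\|_*$ for every $\mu>0$. Optimizing in $\mu$ proves (B.2).

The same argument with the Agmon–Hörmander bound gives $\|f\|^2_{L^2(|x|<R)}\lesssim R\,\|f\|\,\|Lf\|$ for $R\ge1$. Take the minimum of this bound and $\|f\|^2$, multiply by $R^{-2\beta}$, and sum over dyadic $R$. This proves (B.3). ∎
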